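\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\tilde{O}}
\newcommand{\hO}{\hat{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\sh}{\operatorname{sh}}

\title{Private All-Pairs Distances with Bounded Weights:\\ The Optimal Exponent for Planar Graphs is $1/7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the release of all-pairs shortest path distances under approximate differential privacy, when the graph is public and its edge weights are private and bounded. For planar graphs on $n$ vertices we determine the optimal additive error: it is $n^{1/7\pm o(1)}$. More precisely, with weights in $[0,A]$ and privacy parameter $\eps$, it is $(n\eps A)^{1/7}/\eps$ up to subpolynomial factors, for all $A$ up to the point where this reaches the bound $n^{1/4}/\eps$ for unbounded weights. The previous best upper bound was $n^{1/4+o(1)}$. For arbitrary graphs with bounded weights we obtain error $n^{\sqrt5-2+o(1)}\le O(n^{0.2361})$, improving on $n^{1/3+o(1)}$. This is below the $\tilde\Omega(n^{1/4})$ lower bound for unbounded weights, so bounding the weights makes the problem polynomially easier. Our algorithms are not computationally efficient.
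\end{abstract}

\section{Introduction}

A road map is public, but the travel time on each road reflects the movements of individual drivers. Sealfon~\cite{Sea16} proposed the following model for such data. A connected undirected graph $G=(V,E)$ on $n$ vertices is known to everyone, and its weight vector $w$ is sensitive. Two weight vectors are \emph{adjacent} if $\|w-w'\|_1\le1$.

\begin{defn}[\cite{DMNS06}]
An algorithm $\mathcal A$ is \emph{$(\eps,\delta)$-differentially private}, or $(\eps,\delta)$-DP, if
$\Pr[\mathcal A(w)\in S]\le e^\eps\Pr[\mathcal A(w')\in S]+\delta$
for all adjacent $w,w'$ and all sets $S$ of outputs.
\end{defn}

The task is to estimate the distance $d_w(u,v)$ for every pair of vertices. An algorithm has \emph{error} $\alpha$ if, for every input, with probability at least $2/3$ all its estimates are within $\alpha$ of the truth. This paper is about the case $w\in[0,A]^E$ for a public bound $A$. Planar graphs with bounded weights are the natural model for the road networks that motivated the problem.

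\subsection{Prior Work and Our Results}

In this discussion $A$, $\eps$ and $\delta$ are constants. Sealfon~\cite{Sea16} obtained error $\tO(n)$ for unbounded weights and $\tO(\sqrt n)$ for bounded weights. Chen, Narayanan and Xu~\cite{CNX22} improved these to $\tO(\sqrt n)$ and $n^{\sqrt2-1+o(1)}$; see also~\cite{CGK23,FLL22}. Dinitz et al.~\cite{DFL25} gave $\tO(n^{1/3})$ for planar graphs with bounded weights. Recently, Fan, Liu and Zou~\cite{FLZ26} reached $n^{1/3+o(1)}$ on general graphs and $n^{1/4+o(1)}$ on planar graphs, with no bound on the weights. They also report independent work of Deng obtaining the first of these. The results of~\cite{DFL25,FLZ26} assume that adjacent inputs differ on only one edge.

Bodwin et al.~\cite{BDG24} proved a lower bound of $\tilde\Omega(n^{1/4})$, which holds for planar graphs but uses large weights. This leaves two questions about bounded weights. Do they make the problem easier at all? If so, by how much?

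For planar graphs we answer both, with the optimal dependence on $n$, $A$ and $\eps$. The notation $\hO$ hides factors $2^{O(\sqrt{\log n})}$ and $\operatorname{polylog}(1/\delta)$.

\begin{theorem}\label{thm:planar}
There is a constant $C_0$ such that the following holds for $0<\eps\le1$, $0<\delta\le\eps/100$ and $C_0/n\le\eps A\le n^{3/4}$.
\begin{enumerate}
\item For every $n$-vertex planar graph there is an $(\eps,\delta)$-DP algorithm for weights in $[0,A]$ with error $\hO\big((n\eps A)^{1/7}/\eps\big)$.
\item There is an $n$-vertex planar graph on which every $(\eps,\delta)$-DP algorithm for weights in $[0,A]$ has error $\Omega\big((n\eps A)^{1/7}/(\eps\log^2n)\big)$.
\end{enumerate}
\end{theorem}

At the lower end of this range of $A$, the error is comparable to the largest possible distance. At the upper end it equals $n^{1/4}/\eps$, the planar rate for unbounded weights. For general graphs we answer the first question.

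\begin{theorem}\label{thm:general}
Fix $\kappa>0$. For $0<\eps\le 1$, $0<\delta\le1/2$ and every $n$-vertex graph, there is an $(\eps,\delta)$-DP algorithm for weights in $[0,A]$ with error
$O\big(n^{\sqrt5-2+\kappa}(A+1/\eps)\operatorname{polylog}(1/\delta)\big)$.
\end{theorem}

The table shows the exponent of $n$ in the error for bounded weights.
\begin{center}
\begin{tabular}{l|c|c|c}
 & previous upper bound & new upper bound & new lower bound\\\hline
planar graphs & $1/4$ \cite{FLZ26} & $1/7$ & $1/7$\\
all graphs & $1/3$ \cite{FLZ26} & $\sqrt5-2<0.2361$ & $1/7$
\end{tabular}
\end{center}

These results concern achievable error, and we do not give polynomial-time implementations. We also do not determine the exponent for general graphs. It lies in $[1/7,\sqrt5-2]$ for bounded weights, and the gap between $1/4$ and $1/3$ for unbounded weights is not narrowed here.

\subsection{Related Work}

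\paragraph{Private algorithms.}
Lemma~\ref{lem:pairs} follows the warm-up algorithm of~\cite{FLZ26}. It uses their greedy choice of hubs by an order statistic, their truncated residual, and propose-test-release~\cite{DL09}. Fitting a hypothesis to a sample of queries is as in~\cite{DRV10}. Scoring an output by the distance to an input that explains it is the inverse sensitivity mechanism~\cite{AD20}. Our lower bound is a reconstruction attack in the tradition of~\cite{DN03}.

\paragraph{Compressing distances.}
Abboud et al.~\cite{AGMW18} compress unweighted planar metrics exactly, using the Monge structure of distances to a face. Section~\ref{sec:paths} is an approximate, weighted relative of that idea. Section~\ref{sec:general} adapts the recursive emulator of Hoppenworth~\cite{Hop24} and the clustering of Bodwin and Vassilevska Williams~\cite{BV16} to real weights and sublinear size. The layered graph in our lower bound is a variant of the one in~\cite{BH23,BDG24}.

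\subsection{Roadmap}

Section~\ref{sec:prelim} collects standard tools and Section~\ref{sec:overview} explains the main ideas. Section~\ref{sec:tool} turns short descriptions of distances into private algorithms. Sections~\ref{sec:planar} and~\ref{sec:general} apply this to planar and general graphs. Section~\ref{sec:lower} proves the lower bound.

\section{Preliminaries}\label{sec:prelim}

We write $d$ for $d_w$ when $w$ is clear, and $d_w(q)$ for the distance between the two vertices of a pair $q$. Each distance is a $1$-Lipschitz function of $w$ in the $\ell_1$ norm. The notation $\tO$ hides powers of $\log n$. \emph{With high probability} means with probability $1-n^{-c}$, where $c$ can be any constant. Our algorithms have only polynomially many steps that can fail, and we take union bounds over them without comment.

An \emph{$\eta$-cover} of a set of vectors is a finite set $\cH$ that contains a point within $\ell_\infty$ distance $\eta$ of each of them. Its \emph{entropy} is $\ln|\cH|$.

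As in~\cite{CNX22}, we need the privacy loss to scale with the change in the input. We call an algorithm \emph{$(\eps,\delta)$-private} if, whenever $\|w-w'\|_1=\Delta\le1$, it satisfies the DP inequality for $w,w'$ with parameters $(\eps\Delta,\delta)$. This implies $(\eps,\delta)$-DP. The next fact follows by applying the standard theorems~\cite{DR14} to a fixed pair $w,w'$.

\begin{fact}\label{fact:dp}
Let $0<\eps\le1$ and $0<\delta\le1/2$.
\begin{enumerate}
\item Privacy parameters add under adaptive composition. Moreover, $k$ adaptive $(\eps_0,0)$-private steps are $(\eps,\delta)$-private for some $\eps_0=\Theta(\eps/\sqrt{k\log(1/\delta)})$.
\item Given $m$ candidates with $O(1)$-Lipschitz scores, the exponential mechanism is $(\eps,0)$-private. With high probability it returns a candidate whose score is within $O(\log(mn)/\eps)$ of the best.
\item Adding Laplace noise of scale $1/\eps$ to a $1$-Lipschitz function is $(\eps,0)$-private. If $\|g(w)-g(w')\|_2\le L\Delta$, then adding Gaussian noise of standard deviation $O(L\sqrt{\log(1/\delta)}/\eps)$ to each coordinate of $g$ satisfies the $(\eps\Delta,\delta)$ inequality for this pair.
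\item Suppose that at most $n$ algorithms are each $(\eps/D,\delta/n)$-private, and that each weight is read by at most $D$ of them. Then together they are $(\eps,\delta)$-private.
\end{enumerate}
\end{fact}

A set $\mathcal F$ of vectors \emph{$\gamma$-shatters} a set $U$ of coordinates if there are thresholds $t_v$ with the following property: for each $\sigma\in\{\pm1\}^U$, some $f\in\mathcal F$ has $\sigma_v(f_v-t_v)\ge\gamma$ for all $v\in U$.

\begin{fact}[\cite{ABCH97}]\label{fact:fat}
Let $0<\gamma\le R$. If $\mathcal F\subseteq[-R,R]^n$ does not $\gamma$-shatter more than $k$ coordinates, then it has a $4\gamma$-cover of entropy $O((k+1)\log^2(2nR/\gamma))$.
\end{fact}

\begin{fact}[\cite{LT79}]\label{fact:LT}
Let a planar graph on $k$ vertices have a rooted spanning tree. Then there are two tree paths starting at the root whose removal leaves components of at most $2k/3$ vertices.
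\end{fact}

\begin{fact}[\cite{ADD93}]\label{fact:spanner}
Any $k\le n$ points of a metric space can be joined by $O(k)$ pairs, each weighted by its distance, so that all their distances are preserved up to a factor $O(\log n)$.
\end{fact}

\section{Overview}\label{sec:overview}

In this section $A=\eps=1$, the target error is $\alpha$, and we ignore subpolynomial factors.

\subsection{Upper Bounds}

Section~\ref{sec:tool} provides two tools. First, all distances from $\alpha^2$ sources can be released with error $\alpha$. Second, so can any family of distances that can be \emph{described} to within $\alpha$ using $\alpha^4$ bits. The description may depend on the private weights in any way. Only its length matters.

A planar graph has a balanced separator made of $n/\ell$ scattered vertices and two paths of $\ell$ vertices. The first tool handles the scattered vertices if $n/\ell\le\alpha^2$. On the paths, it is enough to keep one vertex in every $\alpha$, which leaves $(\ell/\alpha)^2$ distances. We show that these can be described with only $\ell/\alpha$ bits, even though true shortest paths may cross the separator many times. So the second tool handles the paths if $\ell/\alpha\le\alpha^4$. Both conditions can be met when $n=\alpha^2\cdot\alpha\cdot\alpha^4=\alpha^7$.

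In a general graph, we describe the distances by an emulator with about $(n/\alpha)^{\sqrt5-1}$ edges. Setting this equal to $\alpha^4$ gives $\alpha=n^{\sqrt5-2}$.

\subsection{Lower Bound}

We hide random signs in an $\alpha^2\times\alpha^2$ layered graph. Each designated shortest path sums about $\alpha^2$ of them, and estimates with error well below $\alpha$ reveal most of the signs. For this to work, the signs must not change which paths are shortest.

Because the signs are random, a detour gains only about $\alpha$, not $\alpha^2$. It therefore suffices to give the $\alpha^2$ layers base costs spaced $\alpha$ apart, so that all weights are at most $\alpha^3$. Subdividing the edges to make the weights bounded gives $\alpha^4\cdot\alpha^3=\alpha^7$ vertices.

\section{Private Algorithms from Short Descriptions}\label{sec:tool}

Throughout this section the graph is connected and has at most $n$ vertices, and $\eps A\le n^{O(1)}$.

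\subsection{Sparse Correction}

A \emph{correction problem} consists of a public set $\cQ$ of vertex pairs and public $1$-Lipschitz functions $\phi_q:\mathbb R\to\mathbb R$. The goal is to estimate the vector
\[z_q(w)=\phi_q(d_w(q)),\qquad q\in\cQ,\]
in the $\ell_\infty$ norm. The problem is \emph{$K$-sparse} at $w$ if $z(w)$ has at most $K$ nonzero entries. Our algorithms will be private on all inputs and accurate on sparse ones.

Let $\sh_t(x)=\operatorname{sign}(x)\max\{|x|-t,0\}$. For a public vector $c$, the \emph{$(c,t)$-residual problem} has the functions $\sh_t(\phi_q(\cdot)-c_q)$. Its vector $z'$ satisfies
\begin{equation}\label{eq:res}
\|z-(c+z')\|_\infty\le t,\qquad z'_q\ne0\iff|z_q-c_q|>t.
\end{equation}
So an estimate that is good on most coordinates reduces the problem to a sparse one. We find such estimates by sampling.

\begin{lemma}\label{lem:sample}
Fix a vector $z$, a finite set $\cH$ of vectors, and $t\ge0$. Sample each coordinate independently with probability $p$. With high probability, every $h\in\cH$ that is within $t$ of $z$ on all sampled coordinates is within $t$ of $z$ on all but $O(\ln|\cH|+\log n)/p$ coordinates.
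\end{lemma}
\begin{proof}
A fixed set of $k$ coordinates is missed with probability at most $e^{-pk}$. Take a union bound over $\cH$.
\end{proof}

\subsection{A Single Source}

Fix a source $s$.

\begin{lemma}\label{lem:ball}
Fix $w$, and let $R/\gamma\le n^{O(1)}$. The vectors $(d_{w'}(s,v))_{v\in V}$ with $w'\in[0,A]^E$ and $\|w'-w\|_1\le R$ have a $\gamma$-cover of entropy $O((1+R/\gamma)\log^3n)$.
\end{lemma}
\begin{proof}
We may assume $\gamma\le R$. These vectors are within $R$ of $d_w(s,\cdot)$. By Fact~\ref{fact:fat}, after rescaling $\gamma$, it suffices to show that any $\gamma$-shattered set $U$ has size $k=O((R/\gamma)\log n)$. Let $w_\sigma$ realize the sign pattern $\sigma$, and write $d_\sigma$ for its distances from $s$.

Let $J=32R/\gamma$. Process a shortest path tree of $w_\sigma$ from the leaves up. Whenever the subtree of a vertex $x$ contains at least $k/J$ unassigned vertices of $U$, mark $x$ and assign them to $x$. Finally, mark $s$ and assign the rest to it. There are at most $J+1$ marks. Let $P_v$ be the tree path to $v\in U$ from its mark. Each edge lies on fewer than $k/J$ of these paths.

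The \emph{signature} of $\sigma$ is the set of its marks $x$ together with the values $\lfloor d_\sigma(x)/\gamma\rfloor$. There are $n^{O(J)}$ signatures. Suppose $\sigma$ and $\sigma'$ have the same signature, and put $\Delta_e=|w_\sigma(e)-w_{\sigma'}(e)|$, so that $\sum_e\Delta_e\le2R$. Passing through the mark of $v$ gives
\[d_{\sigma'}(v)\le d_\sigma(v)+\gamma+\sum_{e\in P_v}\Delta_e.\]
If $\sigma_v=-1$ and $\sigma'_v=1$, the last sum must be at least $\gamma$. This can happen for at most $2Rk/(J\gamma)=k/16$ vertices $v$. By symmetry, $\sigma$ and $\sigma'$ differ in at most $k/8$ places. Hence at most $2^{0.55k}$ patterns share a signature, and $2^{0.45k}\le n^{O(J)}$.
\end{proof}

\begin{lemma}\label{lem:source}
There is an $(\eps,0)$-private algorithm that, with high probability, estimates all distances from $s$ to within $2^{O(\sqrt{\log n})}/\eps$.
\end{lemma}
\begin{proof}
Let $C$ be a large constant, $b=2^{\lceil\sqrt{\log_2n}\rceil}$ and $K_i=Cb^{i+1}\log^3n$. Let $r=O(\sqrt{\log n})$ be least with $K_r\ge n$. Put
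\[u=2^{r+1}/\eps,\qquad \gamma=C^2ub^2\log^4n,\qquad e_0=\gamma,\qquad e_i=3e_{i-1}+3\gamma.\]
We define a procedure $\textsc{Correct}_i$ for correction problems whose pairs all contain $s$. It will have error $e_i$ on $K_i$-sparse inputs. The lemma then follows by running $\textsc{Correct}_r$ with every $\phi_q$ equal to the identity, since $e_r\le3^{r+1}\gamma$.

A \emph{candidate} is a vector $c$ with at most $K_i$ nonzero entries, where each nonzero $c_q$ is a multiple of $u$ within distance $u$ of $\phi_q([0,nA])$. There are $n^{O(K_i)}$ candidates. The procedure is as follows.
\begin{enumerate}
\item If $i\ge1$, form $S\subseteq\cQ$ by sampling each pair with probability $1/(2b)$, and run $\textsc{Correct}_{i-1}$ on $S$ to get estimates $y$. If $i=0$, let $S=\emptyset$.
\item For each candidate $c$, let $W_c$ be the set of $w'\in[0,A]^E$ such that $\|z(w')-c\|_\infty\le u$ and $|z_q(w')-y_q|\le e_{i-1}$ for all $q\in S$. Among the candidates with $W_c\neq\emptyset$, choose one by the exponential mechanism with parameter $1/u$. Its score is minus the $\ell_1$ distance from $w$ to $W_c$. If there are no such candidates, take $c=0$.
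\item If $i=0$, return $c$. Otherwise put $t=2e_{i-1}+3\gamma$, run $\textsc{Correct}_{i-1}$ on the $(c,t)$-residual problem, and return $c$ plus the result.
\end{enumerate}

\emph{Privacy.} The sets $W_c$ depend only on public data and earlier outputs, so the scores are $1$-Lipschitz. The input is accessed only through the exponential mechanism, which is called fewer than $2^{r+1}$ times.

\emph{Accuracy.} Suppose $z(w)$ is $K_i$-sparse. For $i\ge1$, its restriction to $S$ is $K_{i-1}$-sparse by a Chernoff bound, so $y$ has error $e_{i-1}$ by induction. Thus, for every $i\ge0$, some $W_c$ contains $w$. The chosen $c$ therefore has a point $w'\in W_c$ with $\|w'-w\|_1\le R$, where $R=O(K_iu\log n)$ is a fixed bound. For $i=0$ the error is at most $R+u\le\gamma$.

Let $i\ge1$. Apply the functions $\phi_q$ to the cover of Lemma~\ref{lem:ball}. This gives a set $\cH$, independent of $S$, that contains some $h$ within $\gamma$ of $z(w')$. On $S$, the vector $h$ is within $2e_{i-1}+\gamma$ of $z(w)$. By Lemma~\ref{lem:sample}, the same holds on all but
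\[O\big(b(1+R/\gamma)\log^3n\big)\le K_{i-1}\]
coordinates. Since $\|h-c\|_\infty\le\gamma+u\le2\gamma$, the residual problem is $K_{i-1}$-sparse. By \eqref{eq:res}, the final error is at most $t+e_{i-1}=e_i$.
\end{proof}

\subsection{Arbitrary Pairs}

\begin{lemma}\label{lem:pairs}
For every correction problem and every $K\ge1$, there is an $(\eps,\delta)$-private algorithm whose error on $K$-sparse inputs is $\hO(K^{1/4}/\eps)$ with high probability.
\end{lemma}
\begin{proof}
We may assume $K\le|\cQ|$. Let $k=\lceil\sqrt K\rceil$, and let $\eps_0=\Theta(\eps/\sqrt{k\log(1/\delta)})$ be small enough. Fix $\lambda=\hO(\sqrt k/\eps)$ to be a large multiple of each of the following: $\log(n/\delta)/\eps$, $(\log n)/\eps_0$, and the error in Lemma~\ref{lem:source} with parameter $\eps_0$.

For $q=(u,v)$ and $B\subseteq V$, define
\[\gap_x(q)=d(u,x)+d(x,v)-d(u,v),\qquad \gap_B(q)=\min_{x\in B}\gap_x(q),\]
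with $\gap_\emptyset=\infty$. The algorithm has three steps.
\begin{enumerate}
\item Start with $B=\emptyset$. In each of $k+1$ rounds, add to $B$ a vertex chosen by the exponential mechanism with parameter $\eps_0$. The score of $x$ is the $k$-th largest value, over $q\in\cQ$, of
\[\min\{|z_q|,\ \gap_B(q)-5\lambda,\ 5\lambda-\gap_x(q)\}.\]
\item Apply Lemma~\ref{lem:source} with parameter $\eps_0$ to each $x\in B$, obtaining $\hat d(x,\cdot)$. Put $U_q=\min_{x\in B}(\hat d(x,u)+\hat d(x,v))$, and define
\[g_q(w')=\sh_{2\lambda}\big(\phi_q(\min\{d_{w'}(q),\,U_q-8\lambda\})\big).\]
\item Let $\rho(w)$ be the supremum of the radii $r\in[0,\lambda]$ such that $g$ is $\sqrt k$-Lipschitz, from $\ell_1$ to $\ell_2$, on the inputs within distance $r$ of $w$. Add Laplace noise of scale $4/\eps$ to $\rho(w)$. If the result is below $\lambda/2$, output $0$. Otherwise output $g(w)$ with Gaussian noise calibrated to $L=\sqrt k$ and $(\eps/4,\delta/2)$.
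\end{enumerate}

\emph{Privacy.} The scores are $3$-Lipschitz, so steps 1 and 2 are $(\eps/2,\delta/2)$-private by composition. Fix their outputs, and let $\|w-w'\|_1=\Delta\le1$. The function $\rho$ is $1$-Lipschitz, so the test in step 3 is $(\eps/4,0)$-private. If $\rho(w)>1$, then $\|g(w)-g(w')\|_2\le\sqrt k\Delta$, and the Gaussian guarantee applies. If $\rho(w)\le1$, the test passes on $w$ with probability at most $\delta/2$. In both cases step 3 satisfies the $(\eps\Delta/2,\delta/2)$ inequality.

\emph{Accuracy.} If the vertex chosen in a round has positive score, then for at least $k$ pairs with $z_q\ne0$, the value $\gap_B(q)$ falls from above $5\lambda$ to below it. This can happen in at most $K/k\le k$ rounds. So in some round the chosen score is at most $0$, and all scores in that round are at most $\lambda$. Scores can only decrease as $B$ grows. Call $q$ \emph{active} if $|z_q|>\lambda$ and $\gap_B(q)>6\lambda$ for the final $B$. We conclude that
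\begin{equation}\label{eq:cong}
\text{for every vertex $x$, fewer than $k$ active pairs have $\gap_x(q)<4\lambda$.}
\end{equation}

Step 2 gives $|U_q-d_w(q)-\gap_B(q)|\le\lambda$. In particular $U_q\ge d_w(q)-\lambda$, and so $\|g(w)-z(w)\|_\infty\le11\lambda$. The Gaussian noise is $\hO(\sqrt k/\eps)$. It remains to show that $\rho(w)=\lambda$, so that the test passes.

Consider inputs within distance $\lambda$ of $w$. If $U_q-8\lambda\le d_w(q)-\lambda$, then $g_q$ is constant on them. This covers every pair with $\gap_B(q)\le6\lambda$. Otherwise, the argument of $\phi_q$ stays within $\lambda$ of $d_w(q)$, so $g_q$ vanishes if $|z_q|\le\lambda$. Thus only active coordinates vary.

For two such inputs $w',w''$, let $E_q$ be the set of edges on a shortest path for $q$ under $w'$ or on one under $w''$. Then
\[|g_q(w')-g_q(w'')|\le\sum_{e\in E_q}|w'_e-w''_e|.\]
Every endpoint $x$ of an edge in $E_q$ has $\gap_x(q)\le3\lambda$ under $w$. By \eqref{eq:cong}, each edge is in $E_q$ for fewer than $k$ active pairs. The triangle inequality in $\ell_2$ now gives $\|g(w')-g(w'')\|_2\le\sqrt k\,\|w'-w''\|_1$.
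\end{proof}

\subsection{Distances with a Small Cover}

\begin{theorem}\label{thm:cover}
Suppose that the vectors $(d_w(q))_{q\in\cQ}$, for $w\in[0,A]^E$, have an $\eta$-cover of entropy at most $M$, where $M\ge1$. Then there is an $(\eps,\delta)$-private algorithm that, with high probability, estimates these distances to within $\hO(\eta+M^{1/4}/\eps)$.
\end{theorem}
\begin{proof}
Let $\cH$ be the cover, and let $K=C(M+\log n)$ for a large constant $C$. We call Lemma~\ref{lem:pairs} $O(\log n)$ times, dividing the privacy parameters equally. Each call has error $e=\hO(M^{1/4}/\eps)$.

We maintain a correction problem that is $N$-sparse. Initially each $\phi_q$ is the identity and $N=n^2$. While $N>K$, do the following.
\begin{enumerate}
\item Sample each pair with probability $p=K/(2N)$, and apply Lemma~\ref{lem:pairs} to the sample to get estimates $y$.
\item Choose $h\in\cH$ with $|\phi_q(h_q)-y_q|\le e+\eta$ on the sample, or any $h$ if none qualifies. Put $c_q=\phi_q(h_q)$ for all $q\in\cQ$.
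\item Pass to the $(c,2e+\eta)$-residual problem, and halve $N$.
\end{enumerate}
With high probability the sampled problem is $K$-sparse, so $y$ is accurate and a suitable $h$ exists. Then $c$ is within $2e+\eta$ of $z$ on the sample. By Lemma~\ref{lem:sample}, this holds on all but $O(M+\log n)/p\le N/2$ pairs, so the invariant is preserved.

Once $N\le K$, solve the remaining problem with Lemma~\ref{lem:pairs}, and add all the vectors $c$ to the result. By \eqref{eq:res}, the error is $O((e+\eta)\log n)$.
\end{proof}

\section{Algorithm for Planar Graphs}\label{sec:planar}

\subsection{Describing Distances among Short Paths}\label{sec:paths}

In this subsection, $H$ is a connected planar graph with at most $n$ vertices and weights in $[0,A]$, and $A/\eta\le n^{O(1)}$. The paths below are arbitrary paths of $H$. They need not be shortest paths.

\begin{lemma}\label{lem:two}
Let $P$ and $Q$ be vertex-disjoint paths with at most $k$ vertices each. For every weight vector there is a matrix $F$, indexed by $P\times Q$, such that
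\begin{equation}\label{eq:firsthit}
d(u,v)=\min_{x\in Q}\big(F(u,x)+d(x,v)\big)\qquad\text{for all }u\in P,\ v\in Q,
\end{equation}
and $F$ can be described to within $\eta$ using $\tO(1+kA/\eta)$ bits.
\end{lemma}
\begin{proof}
Fix a plane embedding and cut it open along $Q$. That is, duplicate the edges and interior vertices of $Q$, and attach every other edge to the copy on its own side. The result is a connected plane graph $H'$ with a face bounded by the copies $c_1,\dots,c_b$ of the vertices of $Q$, in this order, where $b\le2k$. If $Q$ is a single vertex, nothing is cut and $b=1$. The path $P=(u_1,\dots,u_a)$ is unaffected.

Put $D_{ij}=d_{H'}(u_i,c_j)$, and let $F(u_i,x)$ be the minimum of $D_{ij}$ over the copies $c_j$ of $x$. Paths in $H'$ project to walks in $H$, so $F\ge d$. The part of a shortest path from $u$ to $v$ up to its first vertex in $Q$ lifts to $H'$. This proves \eqref{eq:firsthit}, and it remains to describe $D$.

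\emph{The mixed differences of $D$ are small.} Fix $i\ge2$, and let
\[f(y)=d_{H'}(u_i,y)-d_{H'}(u_{i-1},y)\in[-A,A].\]
The function $f$ does not decrease along a shortest path from $y$ to $u_{i-1}$, and does not increase along a shortest path from $y$ to $u_i$. So for every $\theta$, each of the sets $\{f\ge\theta\}$ and $\{f<\theta\}$ is connected or empty. Two disjoint connected sets in a plane graph cannot alternate four times around a face. Hence the sequence $f(c_1),\dots,f(c_b)$ crosses each level $\theta$ at most twice. Integrating over $\theta$ gives
\[\sum_{j\ge2}|f(c_j)-f(c_{j-1})|\le4A.\]

Set $D_{0j}=D_{i0}=0$ and $\mu_{ij}=D_{ij}-D_{i-1,j}-D_{i,j-1}+D_{i-1,j-1}$, so that
\[D_{ij}=\sum_{i'\le i,\ j'\le j}\mu_{i'j'}.\]
Apart from $\mu_{11}$, each entry in the first row or column of $\mu$ is at most $A$ in absolute value. Together with the previous bound, this gives $\sum_{(i,j)\ne(1,1)}|\mu_{ij}|\le7kA$.

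\emph{The description.} Let $L=\lceil\log_2k\rceil+1$ and $\eta'=\eta/(L+1)$. Record $\mu_{11}$ to within $\eta'$, and then replace it by zero. Treat the positive and negative parts $\mu^+,\mu^-$ separately. For each dyadic block $I$ of rows, the function
\[j\mapsto\sum_{i\in I,\ j'\le j}\mu^\pm_{ij'}\]
is nondecreasing. For each positive multiple of $\eta'$ that it reaches, record the sign, the block $I$, and the first column where this happens. Each row is in at most $L$ blocks, so there are at most $7kAL/\eta'$ records, of $O(\log n)$ bits each. Every initial set of rows is a disjoint union of at most $L$ blocks. The records therefore determine each $D_{ij}$ to within $(L+1)\eta'=\eta$.
\end{proof}

\begin{lemma}\label{lem:paths}
Take $O(\log n)$ vertex-disjoint paths in $H$, each with at most $\ell$ vertices. As the weights range over $[0,A]$, the matrices of distances among the vertices of these paths have an $\eta$-cover of entropy $\tO(1+\ell A/\eta)$.
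\end{lemma}
\begin{proof}
We give a description with error $O(\eta\log n)$; rescaling $\eta$ then proves the lemma.

First consider one path. If it has at most $1+\eta/A$ vertices, all its distances are at most $\eta$, and we estimate them by $0$. Otherwise split it into halves $P$ and $Q$. Describe the distances within each half recursively, and describe the matrix $F$ of Lemma~\ref{lem:two}. By \eqref{eq:firsthit}, the distances between $P$ and $Q$ are determined by $F$ and the distances within $Q$, with an additional error $\eta$.

A subpath with $k$ vertices is split only if $k>\eta/A$, so its split costs $\tO(kA/\eta)$ bits. Each of the $O(\log n)$ levels of the recursion thus costs $\tO(\ell A/\eta)$ bits and adds $\eta$ to the error. Finally, apply Lemma~\ref{lem:two} once to each pair of distinct paths.
\end{proof}

\subsection{Algorithm}

Set
\[a=(n\eps A)^{1/7},\qquad \ell=\lceil n/a^2\rceil,\qquad \eta=a/\eps.\]
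The assumptions of Theorem~\ref{thm:planar} give $1\le a\le n^{1/4}$. Consequently $n/\ell\le a^2$ and $\ell A/\eta\le2a^4$.

\begin{lemma}\label{lem:sep}
A connected planar graph on $k$ vertices has a set $X$ of at most $k/\ell$ vertices, and at most two vertex-disjoint paths with at most $\ell$ vertices each, whose removal leaves components of at most $2k/3$ vertices.
\end{lemma}
\begin{proof}
Take a breadth-first search tree, and let $X$ be the union of the levels in the least populated residue class modulo $\ell$. Each remaining component lies in a slab of fewer than $\ell$ consecutive levels. If some component has more than $2k/3$ vertices, also remove the parts of the two paths of Fact~\ref{fact:LT} that lie in its slab. Any shared vertices are assigned to the first path.
\end{proof}

Apply this lemma recursively, using only the public graph. The result is a tree of connected \emph{pieces} $\Gamma\subseteq V$, with root $V$ and $D=O(\log n)$ levels. Each piece has a separator $S_\Gamma$, and its children are the components of $\Gamma\setminus S_\Gamma$. The separators partition $V$. Every neighbor of $\Gamma$ outside $\Gamma$ lies in the separator of a proper ancestor.

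For each piece $\Gamma$, form a weighted graph from two kinds of edges:
\begin{itemize}
\item the edges with an endpoint in $\Gamma$, with their true weights;
\item the edges of the separator paths of the proper ancestors of $\Gamma$, with the \emph{public} weight $A$.
\end{itemize}
Let $H_\Gamma$ be the component of this graph that contains $\Gamma$. It is planar, and $d_{H_\Gamma}\ge d_G$. Its \emph{terminals} are those of its vertices that lie in the separator of $\Gamma$ or of an ancestor. They consist of at most $Da^2$ vertices from the sets $X$, and at most $2D$ disjoint paths of $H_\Gamma$ with at most $\ell$ vertices each.

The algorithm is as follows.
\begin{enumerate}
\item For each piece $\Gamma$, with privacy parameters $(\eps/D,\delta/n)$, estimate the distances in $H_\Gamma$ between all terminals. Spend half of the budget on Lemma~\ref{lem:source}, run from each terminal in a set $X$. Spend the other half on Theorem~\ref{thm:cover}, applied to the pairs of path terminals with the cover of Lemma~\ref{lem:paths}.
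\item For $u,v\in V$, output the least total estimate along a sequence of at most $2D+1$ steps from $u$ to $v$, where each step joins two terminals of one piece.
\end{enumerate}

\subsection{Privacy Analysis}

Pieces at the same level are disjoint and have no edges between them. So each true weight is read by at most one piece per level. There are at most $n$ pieces, and Fact~\ref{fact:dp}(4) shows that step 1 is $(\eps,\delta)$-private. Step 2 is post-processing.

\subsection{Accuracy Analysis}

By Fact~\ref{fact:dp}(1), the at most $Da^2$ single-source calls in a piece have error $\hO(a/\eps)$. The path terminals have error
\[\hO\big(\eta+(1+\ell A/\eta)^{1/4}/\eps\big)=\hO(a/\eps).\]
Since $d_{H_\Gamma}\ge d_G$, no output is smaller than the true distance by more than $\hO(a/\eps)$.

For the other direction, fix a shortest path from $u$ to $v$. The \emph{depth} of a vertex is the level of the piece whose separator contains it. Starting from $u_0=u$, let $u_{i+1}$ be the first later vertex of smaller depth than $u_i$. If $u_i\in S_\Gamma$, the path stays in $\Gamma$ until it reaches $u_{i+1}$, which is a neighbor of $\Gamma$. This subpath therefore joins two terminals of $H_\Gamma$, using only edges that have their true weights in $H_\Gamma$.

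After at most $D$ steps we reach the first vertex of minimum depth on the path. In the same way, starting from $v$, we reach the last such vertex. The subpath between these two lies in one piece and has both ends in its separator. We have found a valid sequence of at most $2D+1$ steps with total estimate at most $d(u,v)+\hO(a/\eps)$. This proves Theorem~\ref{thm:planar}(1).

\section{Algorithm for General Graphs}\label{sec:general}

An \emph{emulator} is a set of vertex pairs, each weighted by its true distance. Its \emph{error} on $Z\subseteq V$ is the largest amount by which its shortest paths overestimate a distance between vertices of $Z$.

For $\rho\ge1$, a \emph{$\rho$-net} is a maximal set of vertices that are pairwise more than $2\rho$ hops apart. In a connected graph on $n'$ vertices it has at most $\max\{1,n'/\rho\}$ points, since the balls of $\rho$ hops around them are disjoint. Every vertex is within distance $2\rho A$ of the net.

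Define $x_0=2$ and $x_{k+1}=(4+2x_k)/(4+x_k)$. This sequence decreases to $\sqrt5-1$. In this section, the constants in $\hO$ may depend on $k$.

\begin{lemma}\label{lem:emulator}
Fix $k\ge0$, and let $N\ge1$ and $\rho\ge N^{x_k-1}$. Take a connected graph with at most $\min\{n,\rho N\}$ vertices and weights in $[0,A]$, and a set $Z$ of its vertices. There is an emulator with $\hO(|Z|+N^{x_k})$ pairs and error $\hO(\rho A)$ on $Z$.
\end{lemma}
\begin{proof}
Join each vertex of $Z$ to a closest point of a $\rho$-net. This reduces the claim to the case $|Z|\le N$. For $k=0$, take all pairs in $Z$.

For the induction step, write $x=x_k$ and $x'=x_{k+1}$, and suppose $\rho\ge N^{x'-1}$. Put
\[\tau=N^{1-x'/2},\qquad D=\tau^{x/2}=N^{x'-1}.\]
The last equality is the recurrence defining $x'$. Note that $1\le D\le\rho$.

\emph{Clusters.} Let $B(v,r)$ denote the ball of radius $r$ in the weighted metric, and put $\beta=2^{\sqrt{\log_2n}}$. For each vertex $v$, let $r(v)$ be the least number $r=4^i\rho A$, with integer $i\ge0$, such that $|B(v,4r)|\le\beta|B(v,r)|$. Then $r(v)=\hO(\rho A)$.

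Go through the vertices in decreasing order of $r(v)$, and keep each ball $B(v,r(v))$ that is disjoint from those already kept. Call the kept balls $B(v_j,r_j)$ \emph{cores}. Every vertex $u$ can be assigned an index $j=j(u)$ with $d(u,v_j)\le2r_j$. Let $H_j$ be the connected subgraph induced by $B(v_j,4r_j)$, and let $t_j$ be its number of vertices. Then $t_j$ is at most $\beta$ times the size of the core, so $\sum_jt_j\le\beta\rho N$.

By averaging, there is an $R_j\in[3r_j,4r_j-A]$ such that
\[\partial_j=\{y:R_j<d(v_j,y)\le R_j+A\}\]
has at most $2t_j/\rho$ vertices. Let $Y=Z\cup\bigcup_j\partial_j$ and $Y_j=\{u\in Y:j(u)=j\}$. Then $|Y|=\hO(N)$.

\emph{The emulator.} Make each vertex a \emph{hub} independently with probability $\min\{1,C\log n/(\rho\tau)\}$, for a large constant $C$. With high probability there are $\tO(N^{x'/2})$ hubs. Include the following pairs.
\begin{enumerate}
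\item All pairs of hubs, and the pairs given by Fact~\ref{fact:spanner} for $Y$ together with the hubs.
\item For each $j$ with $t_j\le\rho D$, all pairs in $Y_j\times\partial_j$.
\item For each $j$ with $t_j>\rho D$, the pairs of an emulator of $H_j$ for the set $Y_j\cup\partial_j$, obtained by induction with $N_j=\tau$ and $\rho_j=t_j/\tau$.
\end{enumerate}
The induction applies because $\rho_j\ge D^2/\tau=\tau^{x-1}$. Item 2 contributes at most $2D|Y|$ pairs. Item 3 involves at most $\beta N/D$ indices, each contributing $\hO(|Y_j|+|\partial_j|+D^2)$ pairs. Since $ND=N^{x'}$, the total size is $\hO(N^{x'})$.

\emph{Error.} Before sampling the hubs, fix a shortest path for each pair $u,v\in Z$ and divide it into \emph{segments} as follows. Put $u_0=u$. Given $u_i$ and $j=j(u_i)$, let $u_{i+1}$ be the first later vertex outside $B(v_j,R_j)$. It lies in $\partial_j$ because weights are at most $A$. If there is no such vertex, then $d(u_i,v)=\hO(\rho A)$, and item 1 handles the rest of the path.

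The segment from $u_i$ to $u_{i+1}$ lies in $H_j$ and has length at least $r_j$. Its start is within $2r_j$ of $v_j$. As the path is shortest, at most five segments have the same index $j$. The emulator crosses each segment exactly in case 2, and with error $\hO(t_jA/\tau)$ in case 3.

With high probability, for every pair $u,v$ and every run of consecutive segments whose cores contain no hub, those cores have total size at most $\rho\tau$. The error over such a run is therefore $\hO(\rho A)$.

If no segment has a hub in its core, we are done. Otherwise consider the first and last segments that do. The runs before the first and after the last have error $\hO(\rho A)$. The start of the first and the end of the last are each within $\hO(\rho A)$ of a hub, so item 1 joins them with error $\hO(\rho A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Replacing $\eps$ by $\min\{\eps,1/A\}$, we may assume $\eps A\le1$. Fix $k\ge1$ and write $x=x_k\le4/3$. Put $N=n^{4/(4+x)}$ and $\rho=n/N=N^{x/4}$, so that $\rho\ge N^{x-1}$.

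Let $Z$ be a $\rho$-net, which is public. For every weight vector, Lemma~\ref{lem:emulator} gives an emulator for $Z$ with $\hO(N^x)$ pairs. Rounding its weights up to multiples of $\rho A/n$ adds at most $\rho A$ to the error, and lets us write each pair and its weight in $O(\log n)$ bits. So the distances within $Z$ have an $\hO(\rho A)$-cover of entropy $\hO(N^x)$.

Theorem~\ref{thm:cover} releases these distances with error $\hO(\rho A+\rho/\eps)$. Answering each other pair by net points at most $2\rho$ hops away adds at most $4\rho A$. Finally, $\rho=n^{x/(4+x)}$, and $x_k/(4+x_k)\to\sqrt5-2$ as $k\to\infty$.
\end{proof}

\section{Lower Bound}\label{sec:lower}

\subsection{Construction}

Let $h$ be a large power of two. Let $\pi$ be the permutation of $\{0,\dots,h-1\}$ that reverses binary digits. Put
\[B=\lfloor1/\eps\rfloor/4,\qquad\mu=6B\sqrt{h\ln h},\qquad\Lambda=\mu h,\qquad g=\lceil\ln^2h\rceil.\]
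The vertices are the pairs $(i,x)$ with $0\le i\le h$ and $x\in\mathbb Z_{2h}$. For $0\le i<h$, \emph{step} $i$ consists of
\begin{itemize}
\item \emph{straight} edges from $(i,x)$ to $(i+1,x)$, of base weight $\Lambda$;
\item \emph{diagonal} edges from $(i,x)$ to $(i+1,x+1)$, of base weight $\Lambda+\mu\pi(i)$.
\end{itemize}
Drawing the layers on concentric circles shows that the graph is planar.

A vertex $(i,x)$ is a \emph{gate} if $i$ is a positive multiple of $g$. There are $m=2h\lfloor h/g\rfloor\ge h^2/g$ gates. Each gate $e$ holds an independent uniform sign $\xi_e$, and we add $B\xi_e$ to both edges that join it to the previous layer. Flipping one sign changes the weights by $4B=\lfloor1/\eps\rfloor$ in $\ell_1$ norm.

For $x\in\mathbb Z_{2h}$ and $0\le j<h$, let $P_{x,j}$ be the forward path from $(0,x)$ that takes the diagonal at step $i$ exactly when $\pi(i)<j$. It ends at $(h,x+j)$.

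\begin{lemma}\label{lem:shortest}
With probability $1-o(1)$ as $h\to\infty$, every $P_{x,j}$ is a shortest path.
\end{lemma}
\begin{proof}
Consider first a competing path with $b\ge1$ backward moves, and hence $h+2b$ edges. We claim that the sum of $\pi(i)$ over its diagonals is at least $\sum_{a<j}a-bh$. This is trivial if $b\ge h$. If $b<h$, its net displacement is at least $j$, so it makes at least $j$ forward diagonal moves. At most $b$ forward moves repeat a step, so these diagonals occupy at least $j-b$ distinct steps. The claim follows.

Its base weight thus exceeds that of $P_{x,j}$ by at least $2b\Lambda-\mu bh=b\Lambda$. The signs change the difference by at most $B(2h+2b)<b\Lambda$, so this path is never shorter.

Now consider a competing forward path. It has exactly $j$ diagonals. Suppose that $t\ge1$ of them are at steps where $P_{x,j}$ goes straight. There are at most $h^{2t}$ such paths. The added diagonals have distinct values $\pi(i)\ge j$, and the omitted ones have distinct values $\pi(i)\le j-1$. So the base weight is larger by at least $\mu t^2$.

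The signs contribute a sum of at most $2h$ independent terms $\pm B$ to the difference. By Hoeffding's inequality, they overcome the margin with probability at most $\exp(-\mu^2t^4/(4hB^2))\le h^{-9t}$. Sum over $t$, the competing paths, and the $2h^2$ choices of $(x,j)$.
\end{proof}

Let $X$ be the $2h^2\times m$ incidence matrix of the paths $P_{x,j}$ and the gates, and put $Y=X^{\mathsf T}X$.

\begin{lemma}\label{lem:eigen}
All but $o(m)$ eigenvalues of $Y$ are at least $h/2$.
\end{lemma}
\begin{proof}
For each $j$, exactly one path $P_{x,j}$ passes through a given gate. So $Y_{ee}=h$. Distinct gates in the same layer share no path.

Let $e$ and $e'$ be in layers $i$ and $i+k$. A path through both must have a prescribed value of
\[\nu(j)=|\{a:i\le a<i+k,\ \pi(a)<j\}|.\]
The interval $[i,i+k)$ contains an aligned dyadic block of some length $k'\ge k/4$. The image of that block under $\pi$ is a full residue class modulo $h/k'$. The nondecreasing function $\nu$ therefore takes each value at most $h/k'$ times, and $Y_{ee'}\le4h/k$.

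For fixed $e$, the entries $Y_{ee'}$ sum to $h$ over each layer of gates. Their squares thus sum to at most $4h^2/k$ over a layer at distance $k$. Since $k$ is a multiple of $g$,
\[\|Y-hI\|_F^2\le m\cdot8h^2(1+\ln h)/g=o(mh^2).\]
Each eigenvalue below $h/2$ contributes at least $h^2/4$ to the left side.
\end{proof}

\subsection{Reconstruction}

\begin{lemma}\label{lem:attack}
Let $\delta\le\eps/100$, and let $h$ exceed a sufficiently large constant. Every $(\eps,\delta)$-DP algorithm on this graph has error greater than $B\sqrt{h/(800g)}$.
\end{lemma}
\begin{proof}
Suppose an algorithm has error $\alpha\le B\sqrt{h/(800g)}$. Take its estimates for the endpoints of the paths $P_{x,j}$, subtract the base weights of these paths, and divide by $B$. Call the resulting vector $y$. By Lemma~\ref{lem:shortest}, with probability at least $2/3-o(1)$ we have $\|y-X\xi\|_\infty\le\alpha/B$.

Let $\Pi$ be the projection onto the eigenvectors of $Y$ with eigenvalue at least $h/2$. Put $\hat\xi=\Pi X^+y$, where $X^+$ is the pseudoinverse. Then
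\[\|\hat\xi-\Pi\xi\|_2^2\le\frac2h\cdot2h^2\cdot\frac{\alpha^2}{B^2}\le\frac m{200}.\]
By Lemma~\ref{lem:eigen}, $\mathbb E\|\xi-\Pi\xi\|_2^2=o(m)$. So with probability at least $0.66$ we have $\|\hat\xi-\xi\|_2^2\le m/100$, and the signs of $\hat\xi$ are wrong in at most $m/100$ places. Let $O$ be the algorithm's output and $H_2$ the binary entropy. Fano's inequality gives, in bits,
\[I(\xi;O)\ge0.66\,(1-H_2(0.01))\,m-1\ge0.6m-1.\]

On the other hand, one sign can be flipped through $\lfloor1/\eps\rfloor$ adjacent inputs. By group privacy, the two output distributions satisfy the DP inequality with parameters $(1,2\delta/\eps)$. Their total variation distance is therefore at most
\[\frac{e-1}{e+1}+\frac{2\delta}\eps<0.49.\]
The information that an observation carries about a uniform bit is at most the total variation distance between its two conditional distributions. Since the signs are independent,
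\[I(\xi;O)\le\sum_eI(\xi_e;O\mid\xi_{-e})\le0.49m.\]
This is a contradiction for large $h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planar}(2)]
All weights used above lie in $(0,3\Lambda]$. Replace each edge by a path of $\lceil3\Lambda/A\rceil$ edges, and divide its weight equally among them. The new graph is planar and has weights in $(0,A]$. Distances between original vertices are unchanged, and so are $\ell_1$ distances between weight vectors. Hence Lemma~\ref{lem:attack} still applies.

The number of vertices is
\[O\big(h^2+h^{7/2}\sqrt{\log h}/(\eps A)\big).\]
Choose the largest power of two $h$ for which the graph has at most $n$ vertices, and add pendant vertices to reach $n$. Since $C_0/n\le\eps A\le n^{3/4}$, this $h$ exceeds the required constant and satisfies $h=\Omega\big((n\eps A)^{2/7}/\log^{1/7}n\big)$. As $B\ge1/(8\eps)$, the error is
\[\Omega\Big(\frac{\sqrt h}{\eps\log h}\Big)=\Omega\Big(\frac{(n\eps A)^{1/7}}{\eps\log^2n}\Big).\qedhere\]
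\end{proof}

\end{document}
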